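\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dlog}{d\log}

\title[Quasi-monomial actions in characteristic two]
{Three-dimensional quasi-monomial actions in characteristic two}
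\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a finite subgroup $G$ of $GL_3(\bZ)$ act on $K(x_1,x_2,x_3)$ by
quasi-monomial $k$-automorphisms, and let $H$ be the subgroup acting
trivially on $K$. Hoshi and Kitayama decided the $k$-rationality of the
fixed field, up to a few cases, when the action is purely quasi-monomial
and char $k\neq2$. We solve the problem over every field of characteristic
two, for all $G$ and $H$ and for arbitrary coefficients. If the action is
purely quasi-monomial and $H\neq1$, the fixed field is always $k$-rational.
In general it is $k$-rational if and only if it is $k$-unirational, apart
from an explicit list of cases in which it is not even retract
$k$-rational. Besides Kunyavskii's tori, the list consists of five
families, all of which require $k$ to be imperfect. We also give an
application to decomposable purely monomial actions of dimension six.
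\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $F$ be a finitely generated extension of a field $k$. We call $F$
{\it $k$-rational} if it is purely transcendental over $k$, {\it stably
$k$-rational} if it becomes so after adjoining finitely many variables, and
{\it $k$-unirational} if it embeds over $k$ in a $k$-rational field. It is
{\it retract $k$-rational} if the identity map of some variety with function
field $F$ factors through an open subset of an affine space. We study these
properties for the fixed fields of the following actions.

\begin{definition}[{\cite[Definition 1.1]{HKK14}}]
An action of a finite group $G$ on $K(x_1,\dots,x_n)$ is {\it quasi-monomial}
over $k$ if $G$ preserves $K$, $K^G=k$, and
\[
g(x_j)=c_j(g)\prod_i x_i^{m_{ij}(g)},\qquad c_j(g)\in K^\times,\quad
[m_{ij}(g)]\in GL_n(\bZ).
\]
It is {\it purely quasi-monomial} if all $c_j(g)=1$. When $K=k$ one speaks of
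{\it monomial} and {\it purely monomial} actions.
\end{definition}

By \cite[Proposition 1.12]{HKK14} we may assume that $G$ is a subgroup of
$GL_n(\bZ)$. We write $M=\bZ^n$ for the lattice of exponents, $H$ for the
kernel of the action of $G$ on $K$, and $F=K(x_1,\dots,x_n)^G$. The labels
$G_{i,j,l}$ used below are explained in Section \ref{seNot}.

\medskip
{\it Tori.} When $H=1$, the field $F$ is the function field of a torsor under
a $k$-torus. The torsor is trivial if the action is purely quasi-monomial.

\begin{theorem}[Voskresenskii \cite{Vos67}, Kunyavskii \cite{Kun87}, see also
{\cite[Section 1]{Kan12}}]\label{thVK}
Tori of dimension at most two are $k$-rational. A three-dimensional torus is
$k$-rational unless $G$ belongs to a list $\cK$ of $15$ conjugacy classes, in
which case it is not retract $k$-rational.
\end{theorem}

{\it Monomial actions.} Over any field, $F$ is $k$-rational for monomial actions
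with $n=2$ (Hajja \cite{Haj87}) and for purely monomial actions with $n=3$
(Hajja and Kang \cite{HK92,HK94}, Hoshi and Rikuna \cite{HR08}). Monomial
actions with $n=3$ and char $k\ne2$ were studied by Saltman \cite{Sal00}, Hoshi,
Kitayama and Yamasaki \cite{HKY11}, and Yamasaki \cite{Yam12}.

\medskip
{\it Quasi-monomial actions.} For $n=2$, Hoshi, Kang and Kitayama \cite{HKK14}
settled the purely quasi-monomial case in all characteristics. Hoshi and
Kitayama \cite{HKi2} allowed coefficients in $k$ when char $k\neq2,3$. For $n=3$
the closest earlier result is the following.

\begin{theorem}[Hoshi, Kitayama \cite{HKi1}]\label{thHKi}
Let $n=3$, {\rm char} $k\ne2$ and $H\neq1$, and let the action be purely
quasi-monomial. Exclude the cases where $G=G_{7,j,3}$ $(j=2,3,5)$ and
$H\simeq\cC_2\times\cC_2$ or $\cA_4$. Then $F$ is $k$-rational, except for
certain $2$-groups $G$ of exponent $4$ for which rationality is equivalent to
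the vanishing of a norm residue symbol.
\end{theorem}

The proof of Theorem \ref{thHKi} rests on the substitution $(x-1)/(x+1)$ and on
quotients by sign changes, and neither is available in characteristic two. Our
first result supplies the missing characteristic. No case is excluded and no
symbol appears.

\begin{theorem}[Purely quasi-monomial actions]\label{thPure}
Let {\rm char} $k=2$ and let a finite group $G\leq GL_3(\bZ)$ act on
$K(x_1,x_2,x_3)$ by purely quasi-monomial $k$-automorphisms. If $H\neq1$, then
$F$ is $k$-rational.
\end{theorem}

Our main result also removes the hypothesis on the coefficients. Suppose that
$H$ is cyclic of order $2$ or $4$, and let $h$ be its involution. If $m\in M$
and $hm=-m$, then $a_m=x^mh(x^m)$ lies in $K^\times$. Let
\[
A\subset K^\times/K^{\times2}
\]
be the $G$-module formed by the classes of these $a_m$. For example, if
$h(x_i)=a_i/x_i$ for $i=1,2,3$, then $A$ is generated by $a_1,a_2,a_3$. In
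characteristic two the degree $[K(\sqrt A):K]$ can be smaller than $|A|$.

\begin{theorem}[Arbitrary coefficients]\label{thMain}
Let {\rm char} $k=2$ and let a finite group $G\leq GL_3(\bZ)$ act on
$K(x_1,x_2,x_3)$ by quasi-monomial $k$-automorphisms. Then $F$ is not retract
$k$-rational in the following cases, where groups are given up to conjugacy:
\begin{enumerate}
\item[(0)] $H=1$ and $G\in\cK$;
\item[(1)] $H=\{\pm I_3\}$, $A\neq1$ and $G\in\cK$;
\item[(2)] $H=\{\pm I_3\}$, $|A|=[K(\sqrt A):K]=4$, and some element of $G$ acts
trivially on $A$ but not on $M/2M$;
\item[(3)] $H=\{\pm I_3\}$, $|A|=8$ and $[K(\sqrt A):K]\geq4$;
\item[(4)] $H\leq SL_3(\bZ)$ has order $2$, $A\neq1$, and $G$ is one of
$G_{3,3,3}$, $G_{4,3,2}$, $G_{4,4,2}$, $G_{4,6,4}$, $G_{4,7,2}$;
\item[(5)] $H=G_{4,2,2}\simeq\cC_4$, $A\neq1$, and $G$ is one of $G_{4,3,2}$,
$G_{4,6,4}$, $G_{4,7,2}$.
\end{enumerate}
In every other case $F$ is $k$-rational if and only if it is $k$-unirational.
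\end{theorem}

Thus rationality, stable rationality and retract rationality coincide for these
fields. If $k$ is perfect, only case (0) can occur. Unirationality is decided by
the usual twisting criterion, in which $k_s$ is a separable closure of $k$.

\begin{proposition}\label{prUni}
$F$ is $k$-unirational if and only if the map $\Gal(k_s/k)\to G/H$ lifts to a
continuous homomorphism into $G$ for which the resulting twisted Galois action
on $(k_s^\times)^n$ has a fixed point.
\end{proposition}

As in \cite{HKK14,HKi1}, one obtains an application to decomposable lattices.

\begin{corollary}\label{coSix}
Let {\rm char} $k=2$ and let $M_1,M_2$ be lattices of rank $3$ over a finite group
$G$. Then the field of purely monomial invariants $k(M_1\oplus M_2)^G$ is
$k$-rational, except possibly when $G$ acts on $M_1$ and $M_2$ with the same
kernel and both of its images belong to $\cK$.
\end{corollary}

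Cases (1), (2), (4) and (5) are detected by the divisors that become double under
an inseparable extension of constants. This is a variant of the permutation
lattice method of Swan \cite{Swa69}, Colliot-Th\'el\`ene and Sansuc
\cite{CTS77} and Saltman \cite{Sal84a}. Case (3) is detected by an unramified
double cover or Brauer class, in the spirit of \cite{Sal84b}.

Sections \ref{seNot} and \ref{sePre} contain notation and reduction lemmas. The
rationality assertion of Theorem \ref{thMain} is proved in Sections \ref{seInv}
and \ref{seRest}, and the non-rationality assertion in Section \ref{seNeg}. The
other statements are proved in Section \ref{seEnd}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{seNot}

From now on char $k=2$ and $\wp(w)=w^2+w$. We fix a primitive cube root of unity
$\omega\in k_s$. The cyclic, alternating and symmetric groups are written
$\cC_n$, $\cA_n$ and $\cS_n$.

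We use the classification of the finite subgroups of $GL_3(\bZ)$ in
\cite{BBNWZ78}, with the labels of \cite[Section 2]{HKi1}. There are four
maximal groups:
\begin{itemize}
\item $G_{7,5,1}$, the signed permutations of $\bZ^3$;
\item $G_{7,5,2}$, the signed permutations of
$D=\{m\in\bZ^3:\sum m_i\text{ is even}\}$;
\item $G_{7,5,3}=\cS_4\times\{\pm1\}$, acting on $J=\bZ^4/\bZ(1,1,1,1)$;
\item $G_{6,7,1}=(\cS_3\times\{\pm1\})\times\{\pm1\}$, acting on $M_0\oplus\bZ$,
where $M_0$ is the hexagonal lattice of rank $2$.
\end{itemize}
Each $G$ is a $2$-group, or has a normal subgroup $\cC_3$, or has a normal
subgroup $\cA_4$. In the second case $G$ lies in $G_{6,7,1}$ or in the group
$G_{5,5,1}=\cS_3\times\{\pm1\}$ acting on $\bZ^3$. In the third case every normal
subgroup other than $1$ and $\{\pm I_3\}$ contains the Klein subgroup $V$ of
$\cA_4$.

The group $G_{4,7,2}$ is the stabilizer of the third axis in $G_{7,5,2}$. It has
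three characters with values in $\bF_2$: $\sigma$ records whether the first two
axes are interchanged, $\delta$ counts the minus signs on these two axes, and
$\ep$ counts the minus sign on the third. The subgroups of index two are the
kernels of the following characters:
\[
\begin{array}{ccccccc}
\sigma&\sigma+\delta&\sigma+\ep&\sigma+\delta+\ep&\delta&\ep&\delta+\ep\\ \hline
G_{3,3,3}&G_{4,3,2}&G_{4,6,4}&G_{4,4,2}&G_{3,3,4}&G_{4,5,2}&G_{4,6,3}
\end{array}
\]
The subgroup on which $\sigma=\delta=\ep$ is $G_{4,2,2}$. Kunyavskii's list is
\begin{align*}
\cK=\{&G_{3,1,4},\ G_{3,3,3},\ G_{3,3,4},\ G_{4,3,2},\ G_{4,4,2},\ G_{4,6,4},\ G_{4,7,2},\\
&G_{7,2,2},\ G_{7,3,2},\ G_{7,5,2},\ G_{7,j,3}\ (1\le j\le5)\}.
\end{align*}
No subgroup of $G_{7,5,1}$ is in $\cK$. Suppose that $-I_3\in G$. If
$G\notin\cK$, then $G$ lies in $G_{7,5,1}$ or $G_{6,7,1}$. If $G\in\cK$, then $G$
lies in $G_{7,5,2}$ or $G_{7,5,3}$, and it contains $G_{3,3,3}$, $G_{3,3,4}$ or
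$G_{4,3,2}$. The last two groups are $\Gamma\times\{\pm1\}$ acting on $J$, where
$\Gamma\leq\cS_4$ is transitive of order $4$.

It is convenient to extend the constants to $k_s$. Then
$F=k_s(x_1,\dots,x_n)^{\cG}$, where $\cG$ is an extension of $\Gal(k_s/k)$ by $H$
and $G$ is the image of $\cG$ in $GL(M)$. An element of $H$ which is central in
$G$ is central in $\cG$. All the actions below are defined over finite Galois
extensions of $k$, so results about finite groups apply to them. A
{\it monomial} may have any coefficient in $k_s^\times$. Since $-1=1$, an element
of $H$ of $2$-power order which fixes $m\in M$ also fixes $x^m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sePre}

\subsection{Reduction lemmas}

Call $F$ {\it good} if it is either $k$-rational or not $k$-unirational. Purely
transcendental extensions and free composita of good fields are good.

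\begin{lemma}\label{leGood}
$F$ is good in each of the following cases.

{\rm (a)} $F$ is the function field of a torsor under a $k$-rational torus.

{\rm (b)} $k_s\otimes_kF$ is the function field of $\bP^r$ or of a quadric in
$\bP^r$, and $\Gal(k_s/k)$ acts on it through semilinear automorphisms of $\bP^r$.
\end{lemma}
\begin{proof}
Let $F$ be $k$-unirational. The variety in question then has a smooth $k$-point:
this follows from density if $k$ is infinite, and from the theorems of Lang and
Chevalley if $k$ is finite. In (a) the torsor is therefore trivial. In (b) the
ambient Severi--Brauer variety is trivial, and a quadric with a smooth
$k$-point is $k$-rational.
\end{proof}

The same argument and Theorem \ref{thVK} prove Theorem \ref{thMain} for $H=1$.

\begin{lemma}\label{leAff}
Let $\cG$ act on a rational function field $L(y_1,\dots,y_r)$, preserving $L$ and
$L+\sum Ly_i$. Assume that $r=1$, or that the subgroup fixing $L$ pointwise acts
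through a $2$-group. Then $L(y_1,\dots,y_r)^{\cG}$ is rational over $L^{\cG}$.
\end{lemma}
\begin{proof}
For $r=1$ this is \cite[Lemma, page 70]{Miy71}, \cite[Theorem 3.1]{AHK00}. In
general the $2$-group has a non-zero fixed subspace in $(L+\sum Ly_i)/L$. By
Hilbert 90 this subspace contains a non-zero $\cG$-invariant vector. By
induction the $y_i$ can be chosen so that the action is triangular, and the case
$r=1$ applies $r$ times.
\end{proof}

In this situation we call the $y_i$ {\it affine variables} over $L$.

\begin{lemma}\label{leCube}
Let $M'\subset M$ be a $G$-sublattice with $M/M'\simeq\bZ$ on which $H$ acts
faithfully. Then replacing $M$ by $M'+3M$ does not change $F$ up to isomorphism.
\end{lemma}
\begin{proof}
The group $\cG$ acts faithfully on $L=k_s(M')$. Write $k_s(M)=L(z)$ with $z$ a
monomial. Then $L(z)^{\cG}$ is the function field of a torsor under a
one-dimensional torus over $L^{\cG}$, and $L(z^3)^{\cG}$ corresponds to three
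times its class. This class is killed by $2$.
\end{proof}

\subsection{Generators of fixed fields}

Suppose that an involution $h$ fixes $a_i$ and sends $x_i$ to $a_i/x_i$.
Throughout the paper we put
\begin{equation}\label{equw}
u_i=\frac1{x_i+a_i/x_i},\quad w_i=x_iu_i,\quad\text{so that}\quad
\wp(w_i)=a_iu_i^2,\quad hu_i=u_i,\quad hw_i=w_i+1.
\end{equation}
Suppose that $g$ commutes with $h$ and $gx_i=cx_j^{\pm1}$ with $hc=c$. Then
$gw_i$ is $w_j$ or $w_j+1$ according to the sign. Moreover $gu_i$ is a multiple
of $u_j$, and $g(a_iu_i^2)=a_ju_j^2$.

\begin{lemma}\label{leRefl}
If $H$ contains a reflection which is central in $G$, then $F$ is rational over
the fixed field of a quasi-monomial action of dimension $n-1$.
\end{lemma}
\begin{proof}
Let $h$ be the reflection, $L=k_s(M^h)$ and $k_s(M)=L(x_1)$. The fixed field of
$h$ is $L(u_1)$, and $u_1$ is an affine variable over $L$.
\end{proof}

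Next let $G$ be a $2$-group, and let $h\in H$ be a central involution with
$M^h$ of rank $n-2$. Put $L=k_s(M^h)$. We can choose monomials $x_1,x_2$ giving a
basis of $M/M^h$ which $G$ permutes up to sign. Then $hx_i=a_i/x_i$ with
monomials $a_i\in L$. The fixed field of $h$ is $L(u_1,u_2,w)$, where
\begin{equation}\label{eqRot}
w=w_1+w_2,\qquad\wp(w)=a_1u_1^2+a_2u_2^2.
\end{equation}
We have $gw=w+\delta(g)$, where $\delta:G\to\bF_2$ counts the minus signs in the
action on $M/M^h$.

\begin{lemma}\label{leRot}
Suppose that $a_1a_2\in L^2$, or that some $g\in H\setminus\langle h\rangle$ fixes
$L$ pointwise. Then $F$ is rational over the fixed field of a quasi-monomial
action of dimension less than $n$.
\end{lemma}
\begin{proof}
If $a_1a_2\in L^2$, rescale $x_2$ so that $a_1=a_2=a$. Put $U=u_1+u_2$ and
$x=w/U$. Then $\wp(w)=aU^2$ is $\cG$-invariant and $(w+1)/U=a/x$. Hence $\cG$ acts
quasi-monomially on $L(x)=L(w,U)$, and $u_1$ is an affine variable over this
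field.

If $a_1a_2\notin L^2$, the element $g$ cannot interchange $a_1u_1^2$ and
$a_2u_2^2$. So it fixes $u_1,u_2$ and moves $w$. Then $F=L(u_1,u_2)^{\cG}$, and
$u_1,u_2$ are affine variables over $L$.
\end{proof}

On the hexagonal lattice $M_0$ we use monomials $x_1,x_2,x_3$ with constant
product, which $\cG$ permutes up to scalars and simultaneous inversion.

\begin{lemma}\label{leHex}
{\rm (a)} Let $x_1x_2x_3=1$ and $hx_i=a_i/x_i$. Put $s_i=1/u_i$ and
$Q=\sum s_i^2/a_i$. Then $k_s(M_0)^h$ is the function field of the plane with
coordinates $(s_1:s_2:s_3)$, and $u_i=s_js_l/Q$ for $\{i,j,l\}=\{1,2,3\}$.

{\rm (b)} Let $\cC_3\leq H$ act faithfully on $M_0$. Then
$k_s(M_0)^{\cC_3}=k_s(p_1,p_2)$, where $\cG$ permutes $p_1,p_2$ up to scalars and
simultaneous inversion. If an element of $H$ sends each $p_j$ to $b_j/p_j$, then
the $b_j$ are squares.
\end{lemma}
\begin{proof}
(a) The field $k_s(M_0)$ has degree $4$ over $k_s(s_1,s_2)$, and $s_3$ is moved by
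inverting $x_1$ while fixing $x_2$. So the $s_i$ generate the fixed field.
Expanding with $a_1a_2a_3=1$ gives $s_1s_2s_3=Q$, and both assertions follow.

(b) Scale the $x_i$ so that $\cC_3$ permutes them, and put $c=x_1x_2x_3$. Each
element of $\cG$ acts by $x_i\mapsto\lambda x_{\pi(i)}^{\pm1}$ with $\lambda$
independent of $i$. Put
\[
X_j=\sum_i\omega^{ij}x_i\quad(j=0,1,2),\qquad
p_j=\frac{c}{X_j}\sum_i\omega^{ij}x_i^{-1}\quad(j=1,2).
\]
The assertions about the action are immediate. The fixed field is generated by
$X_0$, $X_2^2/X_1$ and $X_1^2/X_2$. These lie in $k_s(p_1,p_2)$, because
\begin{gather*}
p_1=X_0+X_2^2/X_1,\qquad p_2=X_0+X_1^2/X_2,\\
c=X_0^3+X_1^3+X_2^3+X_0X_1X_2=X_0(p_1^2+p_1p_2+p_2^2)+p_1p_2(p_1+p_2).\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{leTwo}
If $n\leq2$, then $F$ is good.
\end{lemma}
\begin{proof}
For $n=1$, $F$ is the function field of a conic. Let $n=2$. By Lemma
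\ref{leHex}(b) we may assume that $H$ is a $2$-group, and by Theorem \ref{thVK}
that $H\neq1$. If $3$ divides $|G|$, then $H=\{\pm I_2\}$, and Lemmas
\ref{leHex}(a) and \ref{leGood} apply. Otherwise $H$ contains a central
involution. Lemmas \ref{leRefl} and \ref{leRot} leave only the case
$H=\{\pm I_2\}$, where \eqref{eqRot} is a quadric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thMain}: rationality for $H=\{\pm I_3\}$}\label{seInv}

Let $h=-I_3$ generate $H$, and assume that none of (1), (2), (3) holds. We show
that $F$ is good.

\subsection{The groups in $\cK$}

Here $A=1$, so we can arrange that $h(x^m)=x^{-m}$ for all $m$. Then $1$ is the
only fixed point of $h$ on the torus. Hence $\cG$ fixes it, and all coefficients
are $1$.

\medskip
Case 1: $G\leq G_{7,5,3}$. Write $x_1x_2x_3x_4=1$ and $y_i=1/(1+x_i)$. The relation
becomes $\prod(y_i+1)=\prod y_i$. The elements $d_i=y_1+y_i$ are $h$-invariant. In
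terms of $y_1,d_2,d_3,d_4$ the relation is quadratic in $y_1$, with leading
coefficient $d_2+d_3+d_4\neq0$. Thus the fixed field of $h$ is
$k_s(d_2,d_3,d_4)$, and $d_2,d_3,d_4$ are affine variables over $k_s$.

\medskip
Case 2: $G\leq G_{7,5,2}$. Use \eqref{equw} for $\bZ^3\supset D$ with all $a_i=1$.
The field $k_s(D)$ is generated by the $w_i$ and the $u_iu_j$. For $j=2,3$ put
$d_j=w_1+w_j$ and $t_j=u_1+u_j$, so that $\wp(d_j)=t_j^2$. Then
\[
\mu:=d_2t_3+d_3t_2\qquad\text{satisfies}\qquad\mu^2=d_2t_3^2+d_3t_2^2.
\]
These two linear equations express $d_2,d_3$ through the ratios
$(u_1:u_2:u_3:\mu)$. The field of these ratios therefore contains $t_2^2$ and all
$u_iu_j$, and $w_1$ is quadratic over it. So it is the fixed field of $h$. Since
$\mu$ is the determinant with rows $(1,w_i,u_i)$, the group $\cG$ preserves the
span of $u_1,u_2,u_3,\mu$. Lemma \ref{leGood} applies.

\subsection{The subgroups of $G_{7,5,1}$}

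The fixed field of $h$ is the function field of the smooth connected subgroup
\[
\wp(d_j)=a_1u_1^2+a_ju_j^2\qquad(j=2,3)
\]
of the vector group with coordinates $u_1,u_2,u_3$ and $d_j=w_1+w_j$. The three
separate inversions $x_i\mapsto a_i/x_i$ generate a group $B$, which is
normalized by $\cG$ and acts on this subgroup by translations. The elements of
$B\cG$ whose matrices are permutation matrices form a copy $\cG_0$ of
$\Gal(k_s/k)$, and they respect the group law.

Thus $F$ is the function field of a torsor under the $k$-group defined by
$\cG_0$. If $F$ is $k$-unirational, this torsor is trivial, so we may replace $\cG$
by $H\cG_0$. Then $G\leq G_{5,5,1}$. Let $M_0\subset\bZ^3$ be the sublattice of
vectors with sum zero. By Lemma \ref{leCube} we may replace $\bZ^3$ by
$M_0\oplus\bZ(1,1,1)$. Neither step changes the Galois module $M/2M$ or its map
onto $A$. We are therefore reduced to the next subsection.

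\subsection{The subgroups of $G_{6,7,1}$}

Use Lemma \ref{leHex}(a) on $M_0$. Let $x_4$ be the remaining variable, and put
$a=a_4$ and $L=k_s(M_0)^h$. The fixed field of $h$ is $L(u_4,w)$, where
\[
w=w_1+w_2+w_3+w_4,\qquad\wp(w)=\sum_{i=1}^4a_iu_i^2.
\]

Case 1: $a$ is a square. Take $a=1$. Then $1/(1+x_4)$ is an affine variable over
$k_s(M_0)$, and Lemma \ref{leTwo} applies.

\medskip
Case 2: $a$ is not a square and $a_1,a_2,a_3\in k_s^2(a)$. Write
\[
\sum_{i=1}^4a_iu_i^2=\phi^2+aU^2,\qquad Q=\xi^2+a\eta^2.
\]
Here $\phi$ and $U+u_4$ are linear forms in $u_1,u_2,u_3$, and $\xi,\eta$ are linear
forms in $s_1,s_2,s_3$. By Lemma \ref{leHex}(a), $\phi=q/Q$ with $q$ a quadratic
form in the $s_i$. Define $Y$ and $Z$ by
\[
Y+Z\sqrt a=(w+\phi+U\sqrt a)(\xi+\eta\sqrt a).
\]
Multiplying $\wp(w+\phi)+aU^2=\phi$ by $Q$ gives
\[
Y^2+aZ^2+Y\xi+aZ\eta=q.
\]
So $L(u_4,w)$ is the function field of a quadric in the space with coordinates
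$(s_1:s_2:s_3:Y:Z)$. The group $\cG$ preserves $k_s\sqrt a$. It fixes
$\phi+U\sqrt a$, adds constants to $w$, and multiplies $\xi+\eta\sqrt a$ by elements
of $k_s(\sqrt a)$. Hence it preserves the span of the five coordinates, and
Lemma \ref{leGood} applies.

\medskip
Case 3: $a$ is not a square and $[K(\sqrt A):K]\geq4$. Since (3) fails, $|A|=4$.
Up to renumbering, the kernel of $M/2M\to A$ is generated by the class of
$x_1x_4$ or of $x_1$. In both cases $\cG$ preserves $k_s(x_1)$.

In the first case take $a_1=a$. The fixed field of $h$ is the free compositum of
$L$ and the function field of the conic $\wp(w_1+w_4)=a(u_1+u_4)^2$. Both are
$\cG$-stable, so $F$ is good.

In the second case $G$ acts trivially on $A$. Since (2) fails, it acts trivially
on $M/2M$, so $\cG$ preserves each $k_s(x_i)$. Take $a_1=1$. Then $1/(1+x_1)$ is an
affine variable over $k_s(x_2,x_4)$, and Lemma \ref{leTwo} applies.

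%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thMain}: rationality for $H\neq\{\pm I_3\}$}\label{seRest}

Let $H\neq1,\{\pm I_3\}$. We show that $F$ is good unless (4) or (5) holds, and we
find equations for $F$ in those two cases.

\subsection{The $2$-groups}\label{ssTwo}

The group $H$ contains a central involution $h\neq-I_3$ of $G$; if $|H|>2$, take it
in $H\cap SL_3(\bZ)$. By Lemmas \ref{leRefl}, \ref{leRot} and \ref{leTwo} we may
assume that we are in the situation \eqref{eqRot} with $L=k_s(z)$, that
$a_1a_2\notin L^2$, and that $H/\langle h\rangle$ acts faithfully on $L$. Thus
$|H|\leq4$. Let $\ep:G\to\bF_2$ record whether $z$ is inverted. We normalize
\[
a_i=c_iz^{e_i},\qquad c_i\in k_s^\times,\qquad(e_1,e_2)=(0,0),\ (1,0)\text{ or }(1,1).
\]
Since $\cG$ permutes the $a_iu_i^2$, it permutes the elements $u_i$, $z^{e_i}u_i$ up
to scalars.

Suppose that $(e_1,e_2)=(1,1)$. Sending $x_1,x_2,z$ to $(1,0,1)$, $(0,1,1)$,
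$(0,0,2)$ identifies $M$ with $D$ and $G$ with a subgroup of $G_{4,7,2}$. The
characters $\delta,\ep$ are those of Section \ref{seNot}, and $A$ is generated by
$c_1c_2$, so $A\neq1$. Conversely, in cases (4) and (5) there are coordinates of
this type, and all the above assumptions hold.

\medskip
Case 1: $|H|=2$.

If $(e_1,e_2)=(0,0)$, then \eqref{eqRot} describes the product of a quadric surface
and a conic. If $(e_1,e_2)=(1,0)$, it is a quadric in the variables
$w,u_1,zu_1,u_2$. In both cases $F$ is good. There remains
\begin{equation}\label{eqFour}
w(w+1)=z(c_1u_1^2+c_2u_2^2),\qquad c_1c_2\notin k_s^2.
\end{equation}

(i) If $\ep=0$, then $w,u_1,u_2$ generate the field and are affine variables over
$k_s$.

(ii) If $\delta=0$, then $F$ is the function field of a quadric over $L^{\cG}$ with
the smooth rational point $w=u_1=u_2=0$. So it is rational over $L^{\cG}$.

(iii) If $\delta=\ep$, then $\cG$ acts projectively on the quadric surface with
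coordinates $(w:(w+1)/z:u_1:u_2)$. The element $w$ is an affine variable over the
function field of this surface.

So $F$ is good unless $\delta$ and $\ep$ are linearly independent on $G$. By the
table in Section \ref{seNot}, this is exactly case (4).

\medskip
Case 2: $H=\langle h,g\rangle$ with $gz=b/z$.

Put $v=1/(z+b/z)$ and $y=zv$, so that $\wp(y)=bv^2$. By Hilbert 90 we can scale $z$
so that $v$ is $\cG$-invariant. Then $b\in k$. Put $W=w+\delta(g)y$. For
$\gamma\in\cG$ we have $\gamma W=W+\delta(\gamma)+\delta(g)\ep(\gamma)$.

Suppose that $g$ fixes each $a_iu_i^2$. Put $\xi_i=u_i$ if $e_i=0$, and
$\xi_i=u_i+gu_i$ if $e_i=1$. In the latter case $(gu_i)^2=z^2u_i^2/b$, so $b$ is a
square and $a_iu_i^2=c_ibv\xi_i^2$.

Suppose that $g$ interchanges the $a_iu_i^2$. Since $a_1a_2\notin L^2$, we have
$e_1=e_2=1$ and $b\notin k^2$. Put $\xi_1=u_1+gu_1$ and $\xi_2=zu_1+g(zu_1)$. Then
$a_1u_1^2+a_2u_2^2=c_1v(b\xi_1^2+\xi_2^2)$.

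In both cases $k_s\xi_1+k_s\xi_2$ is the $g$-fixed part of the span of the $u_i$
and $z^{e_i}u_i$, so it is $\cG$-stable. We replace $\xi_1,\xi_2$ by a $\cG$-invariant
basis. The fixed field of $H$ is $k_s(v,\xi_1,\xi_2,W)$, with
\[
\wp(W)=\delta(g)bv^2+q_0(\xi)+vq_1(\xi)
\]
for diagonal quadratic forms $q_0,q_1$ over $k$. If $q_1=0$, this is a quadric. If
$q_1\neq0$ and $\delta(g)b=\beta^2$ with $\beta\in k$, then $W'=W+\beta v$ satisfies
$\wp(W')=q_0+v(q_1+\beta)$. So $W',\xi_1,\xi_2$ generate the field, and they are affine
variables over $k_s$.

In the remaining case $g$ interchanges the $a_iu_i^2$ and $\delta(g)=1$. Thus
$H=G_{4,2,2}$ and $q_0=0$. If $\delta=\ep$ on $G$, then $W$ is invariant, and $F$ is
the function field of a conic over $k(\xi_1,\xi_2)$ with the smooth point $W=v=0$.
Otherwise we are exactly in case (5). Then $Z=q_1+W/v$ and $Z'=q_1+(W+1)/v$ satisfy
\begin{equation}\label{eqFive}
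ZZ'=b+q_1(\xi)^2,\qquad b\in k\setminus k^2,\quad q_1\neq0,
\end{equation}
and $\cG$ permutes $Z,Z'$ through the non-trivial character $\delta+\ep$.

\subsection{The groups with a normal subgroup $\cC_3$}

Here $M$ has a hexagonal $G$-sublattice $M_0$ with quotient $\bZ$. By Lemmas
\ref{leRefl} and \ref{leTwo} we may assume that $H$ acts faithfully on $M_0$. By
Lemma \ref{leCube} we may assume that $M=M_0\oplus\bZ$. Let $z$ be the last
variable.

If $H$ is a $2$-group, it centralizes $\cC_3$. So it is generated by the element
which is $-1$ on $M_0$ and fixes $z$. Then $F$ is the free compositum of
$k_s(M_0)^{\cG}$ and $k_s(z)^{\cG}$, and both are good.

If $\cC_3\leq H$, Lemma \ref{leCube} lets us replace $z$ by $z^3$, which $\cC_3$ fixes.
By Lemma \ref{leHex}(b), $F$ is the fixed field of a quasi-monomial action on
$k_s(p_1,p_2,z^3)$. Its matrix group is a $2$-subgroup of $G_{7,5,1}$, so it is not in
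$\cK$. If the new kernel is $\{\pm I_3\}$, then the new group $A$ has order at most
$2$. None of (0)--(5) holds for this action, so $F$ is good by the cases already
treated.

\subsection{The groups containing $\cA_4$}

Here $V\leq H$.

\medskip
Case 1: $M=\bZ^3$. The group $V$ applies $x_i\mapsto a_i/x_i$ to an even number of
variables. Its fixed field is the function field of the quadric
$\wp(w)=\sum a_iu_i^2$, where $w=w_1+w_2+w_3$. This settles $H=V$. If
$H=V\times\{\pm I_3\}$, the fixed field of $H$ is generated by the affine variables
$u_1,u_2,u_3$.

If $\cA_4\leq H$, scale the $x_i$ so that $\cC_3$ permutes them. Then
$a_1=a_2=a_3=a$. Put $U_j=\sum_i\omega^{ij}u_i$. The fixed field of $\cA_4$ is
obtained from the function field of the conic $\wp(w)=aU_0^2$ by adjoining the
affine variables $U_1^2/U_2$ and $U_2^2/U_1$.

\medskip
Case 2: $M=D$. Let $z_i$ be a monomial whose exponent is twice the $i$th unit
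vector. We can write $z_i=x\,g(x)$, where $x$ is a monomial, $g\in V$ is the
rotation about the $i$th axis, and another element of $V$ sends $x$ to $a/x$. That
element sends $z_i$ to $a^2/z_i$. After scaling, $V$ therefore acts by
$z_i\mapsto z_i^{\pm1}$, and so $\cG$ permutes the $z_i^{\pm1}$.

Put $y_i=1/(1+z_i)$ and $w=y_1+y_2+y_3$. For $\{i,j,l\}=\{1,2,3\}$ put
$t_l=x_{ij}y_iy_j$, where $x_{ij}$ is a monomial whose square is a scalar multiple of
$z_iz_j$. Up to scalars,
\[
t_l^2=\wp(y_i)\wp(y_j)\qquad\text{and}\qquad t_it_j/t_l=\wp(y_l).
\]
Thus $\cG$ permutes the $t_l$ up to scalars, and $V$ fixes them. Since $\wp(w)$ is
homogeneous of degree one in the $t_l$, the field $k_s(t_1/t_3,t_2/t_3,w)$ contains
every $t_l$. Adjoining $y_1,y_2$ gives $k_s(D)$, so this field is the fixed field of
$V$. As $w$ is an affine variable over $k_s(t_1/t_3,t_2/t_3)$, Lemma \ref{leTwo}
applies.

\medskip
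Case 3: $M=J$. Let $x_1,\dots,x_4$ be permuted by $V$, with constant product $c$. Each
element of $\cG$ acts by $x_i\mapsto\lambda x_{\pi(i)}^{\pm1}$. Let $E_j$ be the
elementary symmetric functions of the $x_i$, and put
\[
P_1=x_1x_2+x_3x_4,\qquad P_2=x_1x_3+x_2x_4,\qquad P_3=x_1x_4+x_2x_3.
\]
These generate the fixed field of $V$. The formulas for the cubic resolvent read
\[
P_1P_2+P_1P_3+P_2P_3=E_1E_3,\qquad P_1P_2P_3=E_3^2+cE_1^2.
\]
By the second formula the ratios $(E_1:E_3:P_1:P_2:P_3)$ already generate the fixed
field; compare \cite[Lemma 3.8]{HKY11}. Let $e,e',p,p'$ be the quotients of $E_1$,
$E_3$, $\sum\omega^iP_i$, $\sum\omega^{-i}P_i$ by $\sum P_i$. The first formula becomes
\[
ee'+pp'=1,
\]
and $\cG$ permutes each of the pairs $\{e,e'\}$, $\{p,p'\}$ up to scalars. If
$\cA_4\leq H$, we pass to the fixed field of $\cA_4$ by replacing $p,p'$ with
$p^2/p'$, $p'^2/p$. This description is then unchanged.

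The remaining quotient of $H$ embeds in $\cC_2\times\cC_2$ through its action on the
two pairs. If it is trivial, Lemma \ref{leGood} applies. Suppose that it contains
an element interchanging just one pair, say $e\leftrightarrow e'$ after scaling.
The fixed field of that element is generated by the affine variables $e+e',p,p'$.
Otherwise the group is generated by $e\leftrightarrow e'$, $p\leftrightarrow p'$.
Put $S=e+e'$, $S'=p+p'$ and $W=e/S+p/S'$. The equation
$\wp(W)=ee'/S^2+(1+ee')/S'^2$ determines $ee'$. So the affine variables $S,S',W$
generate the fixed field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thMain}: non-rationality}\label{seNeg}

Throughout this section we assume that $F$ is retract $k$-rational, and we derive
a contradiction in each of the cases (1)--(5). The assumption is preserved by
algebraic extensions of $k$. It provides a local ring $\cO$ of some $\bA^r_k$ and
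$k$-algebra maps
\begin{equation}\label{eqRet}
F\longrightarrow\cO\longrightarrow F
\end{equation}
whose composite is the identity.

\subsection{Double divisors}

Let $K/k$ be a finite Galois extension with group $\Gamma$, and let $K'$ be a
$\Gamma$-stable field with $K\subset K'\subset K^{1/2}$. Define the $\bF_2[\Gamma]$-module
\[
\cM_{K'}=(K'\otimes_kF)^\times\big/K'^\times(K\otimes_kF)^\times.
\]
Take an irreducible polynomial over $K$ with one coefficient equal to $1$. Over $K'$
it either stays irreducible or becomes the square of an irreducible polynomial. In
the second case its coefficients lie in $K'^2$, and we say that its divisor
{\it becomes double} over $K'$. This cannot happen over two distinct quadratic
extensions, since the coefficients would then lie in $K^2$.

Let $\Sigma_{K'}$ be the set of prime divisors of $\bA^r_K$ which become double over
$K'$ and whose equations are units of $K\otimes_k\cO$. Unique factorization gives
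\[
(K'\otimes_k\cO)^\times\big/K'^\times(K\otimes_k\cO)^\times=\bF_2[\Sigma_{K'}].
\]
Therefore \eqref{eqRet} yields the following lemma.

\begin{lemma}\label{lePerm}
There are $\Gamma$-maps $\cM_{K'}\to\bF_2[\Sigma_{K'}]\to\cM_{K'}$ whose composite is the
identity. They are compatible with inclusions of the fields $K'$.
\end{lemma}

Now let $H=\langle h\rangle$ with $h=-I_3$, and let $\Gamma=G/H$. We write $A$ additively,
and $a:M/2M\to A$ for the map $m\mapsto a_m$. Let $T=\mathrm{Spec}\,K[M]$. Let
$\cP_{K'}$ be the group of $h$-invariant divisors on $T_{K'}$ modulo those defined
over $K$. It is a permutation $\bF_2[\Gamma]$-module, with a basis given by the
$h$-orbits of prime divisors that become double.

An equation $f$ of an $h$-invariant divisor satisfies $hf=cx^{-m}f$ with $c^2=a_m$,
and $m$ is well defined modulo $2M$. If the divisor is defined over $K$, then
$a(m)=0$. So we obtain a map $\theta:\cP_{K'}\to A$, which sends the divisor to $a(m)$.
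Taking divisors of functions gives an exact sequence
\begin{equation}\label{eqSeq}
0\longrightarrow\cM_{K'}\longrightarrow\cP_{K'}\overset\theta\longrightarrow A.
\end{equation}
Indeed, a function whose divisor is defined over $K$ is a constant times a function
over $K$. And if $a(m)=0$, then $c\in K$, so Hilbert 90 gives $f_0\in K(M)$ such that
$f/f_0$ is $h$-invariant.

An element of $\cP_{K'}$ fixed by a subgroup $S\leq\Gamma$ is represented by an
$S$-invariant divisor. Hence
\begin{equation}\label{eqFix}
\theta(\cP_{K'}^S)\subset a\big((M/2M)^S\big).
\end{equation}
For $K'=K^{1/2}$ we write $\cM$ and $\cP$. For $m\neq0$ let $\Delta_m\in\cP$ be the divisor
of $x^m+\sqrt{a_m}$. Then $\Delta_{-m}=\Delta_m$, $g\Delta_m=\Delta_{gm}$ and
$\theta(\Delta_m)=a(m)$.

\subsection{Case (1)}

After extending $k$ inside $K$, we may assume that $G$ is $G_{3,3,4}$, $G_{4,3,2}$ or
$G_{3,3,3}$. Then $|\Gamma|=4$. Let $N$ be the norm element and $I$ the augmentation
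ideal of $\bF_2[\Gamma]$. We prove that $A=IA$. Since $I$ is nilpotent, this gives the
contradiction $A=0$.

\medskip
(i) $G=G_{3,3,4}$ or $G_{4,3,2}$. Here $M$ is the quotient of $\bZ[\Gamma]$ by its norm
element. Let $m$ be the image of $1$, and put $\nu=N\Delta_m\in\cM^\Gamma$. For an
involution $s\in\Gamma$ choose $g\notin\langle s\rangle$. Then $s(m+gm)=-(m+gm)$, so
\[
\nu=(1+s)(\Delta_m+\Delta_{gm}+\Delta_{m+gm})\in(1+s)\cM.
\]
In a permutation module, an invariant element which is in the image of $1+s$ for
every involution $s$ is supported on free orbits. Hence it is in the image of $N$. By
Lemma \ref{lePerm} we have $\nu=N\phi$ with $\phi\in\cM$.

Thus $N$ kills $\phi+\Delta_m$, and so $\phi+\Delta_m\in I\cP+\sum_s\cP^s$. No involution fixes
a generator of the three-dimensional cyclic module $M/2M$. Therefore
$(M/2M)^s\subset I(M/2M)$. By \eqref{eqFix}, $a(m)=\theta(\phi+\Delta_m)$ lies in $IA$.

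\medskip
(ii) $G=G_{3,3,3}$. Here $M=D$, and $\Gamma$ consists of $1$ and the rotations
$s_1,s_2,s_3$ about the axes. The vectors $m_1=(0,1,-1)$, $m_2=(-1,0,1)$,
$m_3=(1,-1,0)$ generate $M$ as a module. They have sum zero, and $s_im_i=-m_i$. Both
$(M/2M)^\Gamma$ and $I(M/2M)$ are spanned by $(2,0,0)$.

The element $\sum\Delta_{m_i}$ lies in $\cM$ and is killed by $N$. In a permutation module
for $\Gamma$, the kernel of $N$ is the sum of the fixed spaces of the $s_i$. By Lemma
\ref{lePerm} we have $\sum\Delta_{m_i}=\sum\phi_i$ with $\phi_i\in\cM^{s_i}$. The elements
$\psi_i=\phi_i+\Delta_{m_i}\in\cP^{s_i}$ have sum zero.

On a free orbit of the basis of $\cP$, the component of $\psi_i$ lies in $(1+s_i)\cP$. On
an orbit fixed pointwise by $s_j$, the components of the two $\psi_i$ with $i\neq j$ are
$\Gamma$-invariant, hence so is that of $\psi_j$. Thus $\psi_i\in I\cP+\cP^\Gamma$. By
\eqref{eqFix}, $a(m_i)=\theta(\psi_i)$ lies in $IA$ for all $i$.

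\subsection{Case (2)}

We may assume that $\Gamma$ is generated by an element $g$ as in (2). It acts on $M/2M$ as
a transvection whose fixed plane contains $\ker a$. So $a((M/2M)^g)$ has order $2$.
Choose $m_1,m_2,m_3$ mapping to the three non-zero elements of $A$, with
$a(m_1)\notin a((M/2M)^g)$.

The fields $K_i=K(\sqrt{a_{m_i}})$ are $\Gamma$-stable and distinct, so the sets
$\Sigma_{K_i}$ are disjoint. Projecting onto $\bF_2[\Sigma_{K_1}]$ and using Lemma
\ref{lePerm}, we obtain a $\Gamma$-map $\pi:\cM\to\cM$ which is the identity on $\cM_{K_1}$ and
zero on $\cM_{K_2}$ and $\cM_{K_3}$.

By \eqref{eqSeq} we have $\phi=\sum\Delta_{m_i}\in\cM$ and $(1+g)\Delta_{m_i}\in\cM_{K_i}$. Hence
$(1+g)\pi\phi=(1+g)\Delta_{m_1}$. So $\pi\phi+\Delta_{m_1}$ is fixed by $g$, while its image under
$\theta$ is $a(m_1)$. This contradicts \eqref{eqFix}.

\subsection{Case (3)}

We may assume that $k=K=k_s$. Put $F'=k(x_1,x_2,x_3)$, and let $E=k(\bP^r)$ be the
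fraction field of $\cO$. By \eqref{eqRet} the \'etale $\cO$-algebra $\cO\otimes_FF'$ is not
split. So $E'=E\otimes_FF'$ is a quadratic field extension of $E$, and $a_1,a_2,a_3$ are
norms from it. Since $\bP^r$ is simply connected, purity of the branch locus shows that
some prime divisor of $\bP^r$ ramifies in $E'$.

\medskip
Step 1. Let $R$ be the local ring of any ramified prime divisor, with residue field
$\kappa$. Its integral closure in $E'$ is a local ring $R[\xi]$, where
$\xi^2+\rho\xi+\alpha=0$ and $\rho$ is not a unit. Put $\Omega=\Omega^1_{R/\bF_2}\otimes_R\kappa$. As
$\bP^r$ is smooth, $\Omega^1_k\otimes_k\kappa$ injects into $\Omega$. For a unit
$n=N(p+q\xi)=p^2+\rho pq+\alpha q^2$ we have in $\Omega$
\begin{equation}\label{eqLoc}
\dlog n=\ell\,d\alpha+m\,d\rho,\quad\text{where}\quad\ell=\frac{q^2}n,\quad m=\frac{pq}n,\quad
\ell+\alpha\ell^2+m^2=0.
\end{equation}
Write $p_i,q_i,\ell_i,m_i$ for the values belonging to $a_i$.

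By hypothesis the forms $\dlog a_i$ span a space of dimension at least $2$. By
\eqref{eqLoc} the dimension is exactly $2$, and $d\alpha,d\rho$ are independent. In particular
$\rho$ is a uniformizer, and $d\rho$ spans the kernel of $\Omega\to\Omega^1_\kappa$.

Let $\sum\lambda_i\dlog a_i=0$ be the linear relation over $k$, which is unique up to a
scalar. Since $|A|=8$, the vector $(\lambda_i)$ is not proportional to a vector over $\bF_2$.
Hence $(\lambda_i)$ and $(\lambda_i^2)$ are linearly independent. From
$\sum\lambda_i\ell_i=\sum\lambda_im_i=0$ and \eqref{eqLoc} we get
\begin{equation}\label{eqSq}
\sum\lambda_i^2\ell_i=0.
\end{equation}
So the non-zero form $\eta=\sum\lambda_i^2\dlog a_i\in\Omega^1_k$ spans the kernel of
$\Omega\to\Omega^1_\kappa$.

\medskip
Step 2. We claim that $y\eta$ is exact for some $y\in k^\times$. It suffices to find a
non-square of $k$ which is a square in $\kappa$. Say that $da_1,da_2$ are independent. If
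$q_1=0$ in $\kappa$, take $a_1$. Otherwise put $\nu=(q_2/q_1)^2\in\kappa$. Then $da_2+\nu\,da_1$ vanishes
in $\Omega^1_\kappa$, so it is proportional to $\eta$, and hence $\nu\in k$. Both $\nu$ and
$a_2+\nu a_1$ are squares in $\kappa$, and they cannot both be squares in $k$. This proves the
claim.

Choose $\beta_i\in k$ with $\wp(\beta_i)=y\lambda_i^2$. Then $\sum\wp(\beta_i)\dlog a_i$ is exact. By the
Jacobson--Cartier theorem \cite[Theorem 9.2.2]{GS06}, this means that
\[
\sum\beta_i\dlog a_i=\dlog b\qquad\text{for some }b\in k^\times.
\]
The class of $b$ is not in $A$. Otherwise $(\beta_i)\in\bF_2^3+t(\lambda_i)$ for some $t\in k$, and
$t\lambda_i+t^2\lambda_i^2=y\lambda_i^2$ would force $t=y=0$.

\medskip
Step 3. We claim that the conic $N_{E'/E}(X)=b$ has good reduction along every prime
divisor of $\bP^r$. This is clear at the unramified divisors. At a ramified one,
consider the additive function
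\[
\psi(\ell\,d\alpha+m\,d\rho)=\ell+\alpha\ell^2+m^2.
\]
By \eqref{eqLoc} and \eqref{eqSq}, $\psi(\dlog b)=\sum\wp(\beta_i)\ell_i=0$. In $\Omega^1_\kappa$ the form
$db$ is a multiple of $d\alpha$, so $b\in\kappa^2(\alpha)$. Hence $b$ is the norm of a unit times an
element $1+\rho c$ with $c\in R$. Applying $\psi$ gives $c^2=0$ in $\kappa$. So we may replace $b$
by $1+\rho^2c'$ with $c'\in R$. The substitution $X=1+\rho(y_0+y_1\xi)$ turns the conic into
\[
y_1+y_0^2+\rho y_0y_1+\alpha y_1^2=c',
\]
whose projective closure is smooth over $R$. This proves the claim.

\medskip
Step 4. By purity for the Brauer group \cite{Ces19}, the class of the conic lies in
$\Br(\bP^r_k)=\Br(k)=0$. Since $\Br(\cO)$ injects into $\Br(E)$, it follows from
\eqref{eqRet} that $b=f\,h(f)$ for some $f\in F'$. The divisor of $f$ on the torus has the
form $\Delta-h\Delta$. After dividing $f$ by an element $f_0/h(f_0)$, we may assume that $f$ is a
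monomial. Then the class of $b$ is in $A$, contrary to Step 2.

\subsection{Case (4)}

We reduce to case (1). In \eqref{eqFour}, the subfield $k_s(u_1/u_2)^{\cG}$ of $F$ is
$k$-rational by L\"uroth's theorem. So $k_su_1+k_su_2$ has a basis $u,u'$ such that
$\tau=u'/u$ is $\cG$-invariant. By Hilbert 90 there are scalar multiples $v$ of $u$ and $v'$ of
$zu$ which $\cG$ permutes through $\ep$. Equation \eqref{eqFour} becomes
\[
w(w+1)=c(\tau^2+a)vv',\qquad c\in k^\times,\quad a\in k\setminus k^2.
\]
Thus $F$ is the function field of the hypersurface $N_\delta=c(\tau^2+a)N_\ep$ in
$\bP^3\times\bA^1$, where $N_\delta$ and $N_\ep$ are the norm forms of the quadratic extensions
given by $\delta$ and $\ep$. Since $k$-points are dense, $c$ is a product of non-zero values of
$N_\delta$, $N_\ep$ and $X^2+aY^2$. These three forms are multiplicative, so a change of
variables makes $c=1$. With $\eta=v+v'$, $\xi=\tau\eta$ and $y=v/\eta$ we obtain
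\begin{equation}\label{eqMixed}
\wp(w)=\wp(y)(\xi^2+a\eta^2).
\end{equation}
Here $\cG$ fixes $\xi,\eta$ and translates $w,y$ by the independent characters $\delta,\ep$.

Now let $G_{3,3,3}$ act on the lattice $D\subset\bZ^3$ through the three separate inversions
$x_i\mapsto a_i/x_i$, with $(a_1,a_2,a_3)=(1,1,a)$. Let $H=\{\pm I_3\}$, and let $K$ be the
biquadratic extension given by $\delta,\ep$. In the notation \eqref{equw}, the fixed field of
$H$ is generated by
\[
w=w_1+w_3,\qquad y=w_1+w_2,\qquad\xi=\frac{u_1}{u_1+u_2},\qquad\eta=\frac{u_3}{u_1+u_2}.
\]
These satisfy \eqref{eqMixed}, with the same Galois action once $G_{3,3,3}/H$ is suitably
identified with $\Gal(K/k)$. So $F$ is isomorphic to a field of case (1).

\subsection{Case (5)}

Let $K_0/k$ be the quadratic extension given by $\delta+\ep$, with Galois group
$\langle s\rangle$. Put $K_1=K_0^{1/2}$ and $K_2=K_0^{1/4}$. Equation \eqref{eqFive} reads
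\[
Z\,s(Z)=f^4,\qquad f=b^{1/4}+q_1(\xi)^{1/2}.
\]
Here $f=0$ is a line in the $\xi$-plane which is not defined over $K_1$. So $f$ is a non-zero
invariant element of the $\bF_2[s]$-module
\[
\cM'=(K_2\otimes_kF)^\times\big/K_2^\times(K_1\otimes_kF)^\times.
\]

We first show that $f\in(1+s)\cM'$. As in Lemma \ref{lePerm}, $\cM'$ is a direct summand of a
permutation module. Its basis consists of prime divisors of $\bA^r_{K_1}$ that become double
over $K_2$. Take an $s$-stable one, and normalize its valuation $v$ to have value group $\bZ$
on $K_0(\bA^r)$. The underlying divisor over $K_0$ is not geometrically reduced, so it is
already double over $K_1$. Thus $v$ has value group $\frac12\bZ$ on $K_1(\bA^r)$. Since
$v(f)=\frac12v(Z)$ lies in this group, the divisor does not occur in the image of $f$. Hence
that image is supported on free orbits, and $f=(1+s)\phi$ for some $\phi\in\cM'$.

On the other hand, consider the open set $U=\{f\neq0\}$ of the variety \eqref{eqFive}. Over
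$K_0$ it is an open subset of the affine space with coordinates $\xi_1,\xi_2,Z$. So over $K_1$
all its divisors are principal, and over $K_2$ its units are generated by the constants, $Z$
and $f$.

Represent $\phi$ by a function. Its divisor on $U_{K_2}$ is $s$-invariant modulo divisors
defined over $K_1$. After multiplying $\phi$ by a function over $K_1$, we may assume that this
divisor is $s$-invariant. Then $s(\phi)/\phi$ is a unit of norm one, so it is a constant times a
power of $Z/f^2$. But $Z/f^2$ is defined over $K_1$. Hence $f=(1+s)\phi=0$ in $\cM'$, a
contradiction. This completes the proof of Theorem \ref{thMain}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Proposition \ref{prUni}, Theorem \ref{thPure} and Corollary \ref{coSix}}\label{seEnd}

\begin{proof}[Proof of Proposition \ref{prUni}]
A lift is the same as a closed subgroup $\cG_0\leq\cG$ which maps isomorphically onto
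$\Gal(k_s/k)$. If $\cG_0$ fixes a point, then $k_s(M)^{\cG_0}$ is the function field of a
$k$-torus. This field is $k$-unirational and contains $F$.

Conversely, let $F$ be $k$-unirational. If $k$ is infinite, the quotient variety has a
$k$-point over which the quotient map is \'etale. The stabilizer in $\cG$ of a point above it
is a suitable $\cG_0$. If $k$ is finite, a lift exists because $\Gal(k_s/k)$ is free procyclic,
and a fixed point exists by Lang's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thPure}]
The group $A$ is trivial whenever it is defined. By Theorem \ref{thMain} it suffices to show
that $F$ is $k$-unirational. Every lift fixes the point $(1,1,1)$, so we only need a lift to
exist. The group $\Gal(k_s/k)$ has cohomological $2$-dimension at most one. Hence its
homomorphisms to finite groups lift through every extension whose kernel is a finite
$2$-group \cite[I.3.4 and II.2.2]{Ser97}. This settles the case where $H$ is a $2$-group.
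Otherwise $G/H$ is a $2$-group, because $|G|$ divides $48$, and we lift into a Sylow
$2$-subgroup of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coSix}]
Let $N_i$ be the kernel of the action on $M_i$. By symmetry we may assume that
$N_2\not\leq N_1$, or that $N_1=N_2$ and the image of $G$ in $GL(M_1)$ is not in $\cK$. The field
$k_0=k(M_2)^G$ is $k$-rational by \cite{HK92,HK94,HR08}. Put $K=k(M_2)^{N_1}$. Then
$k(M_1\oplus M_2)^G=K(M_1)^{G/N_1}$, and this action is purely quasi-monomial over $k_0$ with
$H=N_1N_2/N_1$. Its fixed field is $k_0$-rational by Theorem \ref{thPure} or Theorem \ref{thVK}.
\end{proof}

\end{document}
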